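# A short proof of the syzygy theorems for bielliptic surfaces in $\mathbb P^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aure, Decker, Hulek, Popescu and Ranestad constructed the bielliptic surfaces of degree 10 and 15 in $\mathbb P^4$ from modules presented by three Moore matrices. We give a short proof of both of their theorems. It rests on two elementary theta identities and on line bundles on the square of an elliptic curve.

## 1. Statements and previous work

We work over $\mathbb C$. Let $R=\mathbb C[y_0,\dots,y_4]$, with indices modulo 5, and let $\xi=e^{2\pi i/5}$. Let $E\subset\mathbb P^4$ be a smooth elliptic normal quintic invariant under
$$y_k\mapsto y_{k+1},\qquad y_k\mapsto\xi^ky_k,\qquad y_k\mapsto y_{-k}.$$
Its origin $o$ lies on the line $\{y_k=-y_{-k}\}$, whose 25 translates are the *Horrocks–Mumford lines*. Let $\tau_1,\tau_2,\tau_3\in E$ be the points of order 2, and let $\rho\in E$ have order 3. Let $Q$ be the scroll swept out by the lines joining $z$ to $z+\tau_3$ for $z\in E$.

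For $p,q\in\mathbb P^4$ put
$$M_p(y)=(p_{3i-3j}\,y_{3i+3j})_{i,j},\qquad L_q(y)=(q_{i-j}\,y_{2i-j})_{i,j}.$$
For $z\in E$ the matrix $M_o(z)$ is skew of rank 2. Its column spaces sweep out a scroll over $E$, called $Q_{(\lambda:\mu)}$ in [2]. As there, $E(\tau_3)$ denotes the numerically anticanonical curve on this scroll belonging to $\tau_3$. It is the unramified bisection whose projection to $E$ is dual to $E\to E/\langle\tau_3\rangle$.

For a graded module of finite length, $\mathcal Syz_i$ is the sheafified kernel of the $i$-th map in its minimal free resolution. It is a vector bundle.

**Theorem A** ([2, Theorem 6.3]). *Let $M=\operatorname{coker}(M_{\tau_1},M_{\tau_2},M_{\tau_3+\rho})$.*

1. *$M$ has Hilbert function $(5,10,10)$, and $\mathcal Syz_1(M(1))$ has rank 10. There is a sheaf monomorphism*
$$5\mathcal O(-1)\oplus\Omega^3(3)\to\mathcal Syz_1(M(1)),$$
*unique up to automorphisms of the source. It drops rank along a smooth minimal bielliptic surface $B$ of degree 10.*
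2. *$B$ lies on exactly one quintic, the trisecant variety of $Q$. Its equation is $\det L_q(y)=0$ for any $q\in E(\tau_3)$ not on a Horrocks–Mumford line.*
3. *The eight choices of $\rho$ give eight different surfaces on this quintic. Up to coordinates, every smooth minimal bielliptic surface in $\mathbb P^4$ arises in this way.*

**Theorem B** ([2, Theorem 6.6]). *Let $M'=\operatorname{coker}(M_{\tau_1+\rho},M_{\tau_2+\rho},M_{\tau_3+\rho})$.*

1. *$M'$ has Hilbert function $(5,10,10,1)$ and minimal free resolution*
$$\begin{aligned}5R&\leftarrow15R(-1)\leftarrow10R(-2)\oplus R(-3)\oplus20R(-4)\\&\leftarrow45R(-5)\leftarrow30R(-6)\leftarrow5R(-7)\oplus R(-8)\leftarrow0.\end{aligned}$$
2. *Grade the dual module $M'^\vee$ so that it lies in degrees $0,\dots,3$. Then $\mathcal Syz_2(M'^\vee(3))$ has rank 21. There is a sheaf monomorphism*
$$20\mathcal O(-1)\to\mathcal Syz_2(M'^\vee(3)),$$
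*unique up to automorphisms of the source. It drops rank along a smooth non-minimal bielliptic surface $B'$ of degree 15.*
3. *$B'$ lies on exactly one quintic, the secant variety of $E$. Its ideal has the minimal free resolution*
$$0\to5\mathcal O(-8)\to15\mathcal O(-7)\to10\mathcal O(-6)\oplus\mathcal O(-5)\to\mathcal I_{B'}\to0.$$

### Previous work

Serrano [12] found the surfaces of degree 10. Those of degree 15 were found in [1], using ideas of Catanese and Ciliberto [6].

The only earlier proof of Theorems A and B that I know is in Sections 4–6 of [2]. It computes linear and quadratic syzygies case by case, using Shioda's modular surface, the Horrocks–Mumford bundle and trisecants of several auxiliary scrolls. It then obtains smoothness by classifying the invariant surfaces of small degree on two quintics and excluding multiple structures.

Several related ideas appear elsewhere. Gross and Popescu [9] use the low rank of Moore matrices on elliptic curves and abelian surfaces. Buchweitz and Pavlov [5] relate Moore matrices to Ulrich bundles on plane cubics. Agostini, Kummer and Park [3] construct rank one Ulrich sheaves on secant varieties.

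### What is new

The contribution is the proof, which has two main steps.

* **Degree 15.** One Moore matrix presents a rank one module on the secant variety. A second, whose parameter differs by a point of order 2, presents its restriction to a scroll. This yields an exact sequence, (6) below, that reduces all syzygy computations to showing that one line bundle has exactly one section. That section defines $B'$.
* **Degree 10.** We start from the surface. Its Hartshorne–Rao module is computed from the canonical module of $Q$, and one theta identity exhibits all fifteen relations.

No result of [2] is used. The two ambient threefolds and the description of the surfaces by Fermat cubics come from [1], and the use of Beilinson's theorem follows [2, §3]. We reprove what we need of these. We quote classical facts on elliptic quintics and scrolls, Beilinson's monad, and the linear resolution of Ulrich sheaves. For the converse in A(3) only, we also quote results of Serrano and Atiyah.

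## 2. Tools

### 2.1. Two theta identities

Write $e(t)=\exp(2\pi it)$. For $\eta$ in the upper half plane put
$$\theta(z)=\sum_{n\in\mathbb Z}e\Big(\frac{\eta n^2}2+nz\Big),\qquad f_k(z)=\sum_{n\equiv k\ (5)}e\Big(\frac{\eta n^2}{10}+nz\Big),$$
$$x_k(z)=\sum_{n\text{ odd},\ n\equiv2k\ (5)}e\Big(\frac{\eta n^2}{20}+n\big(z+\tfrac14\big)\Big).$$

By the classical parametrization of invariant elliptic quintics [11], we can choose $\eta$ so that $x=(x_k)$ identifies $\mathbb C/(\frac12\mathbb Z+\eta\mathbb Z)$ with $E$, embedded by $|5o|$. Since $\Gamma(5)$ surjects onto $SL_2(\mathbb Z/2)$, we may also arrange that
$$\tau_3=\tfrac\eta2,\qquad\{\tau_1,\tau_2\}=\{\tfrac14,\ \tfrac14+\tfrac\eta2\}.$$

Let $E'=\mathbb C/(\mathbb Z+\eta\mathbb Z)$, let $\pi:E'\to E$ be the double cover, and let $\kappa=(1+\eta)/2$ be the zero of $\theta$. The column vector $f=(f_k)$ embeds $E'$ by $|5\kappa|$. The zeros of $\prod x_k$ are the points of $E[5]$, and the zeros of $\prod f_k$ are the points of $\kappa+E'[5]$. In both cases these are the points on the Horrocks–Mumford lines.

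**Lemma 1.** *Write $M_p(z)$ for $M_{x(p)}(x(z))$. Then*
$$2M_p(z)=f(z+p+\tfrac12)\,f(z-p)^t-f(z+p)\,f(z-p+\tfrac12)^t,\tag{1}$$
$$\sum_if_{2i}(a)f_i(b)=\theta(2a+b)\,\theta(2b-a).\tag{2}$$

*Proof.* The $(i,j)$ entry of $M_p(z)$ is a sum over odd integers $m\equiv i-j$ and $n\equiv i+j$. Put $n=r+s$ and $m=r-s$. The entry becomes
$$\sum_{r\equiv i,\ s\equiv j,\ r+s\text{ odd}}e\Big(\frac{\eta(r^2+s^2)}{10}+r(z+p+\tfrac12)+s(z-p)\Big).$$
Replacing the parity condition by the factor $\frac12(1-(-1)^{r+s})$ gives (1).

The left side of (2) is the sum of $e(\eta(r^2+s^2)/10+ra+sb)$ over all $(r,s)$ with $r\equiv2s\pmod5$. These pairs are $(2m-n,m+2n)$ with $m,n\in\mathbb Z$, and $r^2+s^2=5(m^2+n^2)$. This gives (2). ∎

If $e_0,\dots,e_4$ is the basis of $5R$, column $j$ of $M_p(y)$ is
$$\sum_mp_m\,y_{j+m}\,e_{j+2m}.\tag{3}$$
The 25 elements $y_{j+m}e_{j+2m}$ are linearly independent. So the Moore matrices of three distinct points of $E$ have fifteen linearly independent columns.

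### 2.2. Line bundles on the square of an elliptic curve

Let $T$ be an elliptic curve, and let $(z,w)$ be coordinates on $T\times T$. For an integral form $\ell=mz+nw$ and $c\in T$, let $\langle\ell+c\rangle$ be the pullback of $\mathcal O_T(o)$ by $\ell+c$. Give it the *symbol*
$$[\ell^2;\ (mc)z+(nc)w],$$
and extend symbols additively. By the theorems of the cube and the square, combinations with the same symbol are isomorphic line bundles. We will use the following consequence.

> **(V)** Let $\ell=mz+nw$ be primitive. A bundle with symbol $[k\ell^2;\ c_1z+c_2w]$ has degree 0 on the fibres of $\ell$, and is trivial on them exactly when $nc_1=mc_2$. If $nc_1\ne mc_2$, all its cohomology therefore vanishes.

### 2.3. A criterion for bielliptic surfaces

The next lemma is a variant of [1, Lemmas 3 and 4].

**Lemma 2.** *Let $g:P\to T$ be a $\mathbb P^2$-bundle over an elliptic curve. Let $A\subset P$ be an abelian surface meeting every fibre in a smooth cubic. Let $B$ be an effective divisor of degree 3 on the fibres. Suppose that $h^0(\mathcal O_P(B))=1$ and that the scheme $B\cap A$ is an elliptic curve $C$. Then $B$ is a smooth minimal bielliptic surface.*

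*Proof.* Let $G\subset A$ be the elliptic curve of translations preserving $C$. It acts transitively on $T$, with a kernel $G_0$ of order 9.

Put $\mathcal H=\mathcal O_P(1)|_A$. On each fibre of $A\to T$ we have $\mathcal H^3\cong\mathcal O(C)$. So for $t\in G$, the bundle $t^*\mathcal H\otimes\mathcal H^{-1}$ is 3-torsion on each fibre. As $G$ is connected, it is trivial there. Hence the action of $G$ extends to $P=\mathbb P(g_*\mathcal H)$.

The bundle $\mathcal O(tB-B)$ comes from $T$ and is trivial on $A$, so it is trivial. Thus $tB=B$, and
$$P=(G\times\mathbb P^2)/G_0,\qquad A=(G\times\Gamma_0)/G_0,\qquad B=(G\times\Gamma)/G_0$$
for plane cubics $\Gamma_0=\{F_0=0\}$ and $\Gamma=\{F=0\}$. The group $G_0$ acts on $\Gamma_0$ by projective translations, so $G_0=\Gamma_0[3]$.

The function $F/F_0$ transforms by a character of $G_0$. This character is nontrivial, since otherwise $B\sim A$. Choose generators $t_1,t_2$ of $G_0$ with $t_1$ in its kernel. Choose Hesse coordinates for $\Gamma_0$ in which $t_1$ is diagonal and $t_2$ permutes the coordinates cyclically.

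Invariance under $t_1$ puts $F$ in the span of $X_0^3,X_1^3,X_2^3,X_0X_1X_2$. Since $t_2$ has a nontrivial eigenvalue on $F$, up to a scalar
$$F=X_0^3+\zeta X_1^3+\zeta^2X_2^3,\qquad\zeta^3=1\ne\zeta.$$
So $\Gamma$ is smooth. As $t_2$ fixes $(1:1:1)\in\Gamma$, we have $\Gamma/G_0\cong\mathbb P^1$. Hence $B$ is smooth, minimal and bielliptic. ∎

### 2.4. Uniqueness of the monomorphism

**Lemma 3.** *Let $0\to\mathcal F\to\mathcal G\to\mathcal I_X(3)\to0$ be exact, where $\mathcal F,\mathcal G$ are vector bundles on $\mathbb P^4$ and $X$ is a surface on no quartic. Suppose $\mathcal F(1)$ is globally generated. Then every monomorphism $\mathcal F\to\mathcal G$ differs from the given one by an automorphism of $\mathcal F$, and has degeneracy scheme $X$.*

*Proof.* We have $\operatorname{Hom}(\mathcal F,\mathcal I_X(3))=0$. So every monomorphism factors through an injective endomorphism of $\mathcal F$, whose determinant is a nonzero constant. The last assertion is the Hilbert–Burch theorem. ∎

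## 3. Proof of Theorem B

### Step 1. The secant variety

Let $W=\operatorname{Sec}E$ and $S=S^2E$. Let $\widetilde W=\mathbb P(\mathcal T)\to S$ be the family of secant lines, with its map $\beta:\widetilde W\to W$ and hyperplane class $H$. It contains the surface
$$Y=\{(z,\{z,w\})\}\cong E\times E.$$
Classically, $W$ is an irreducible quintic $\{\gamma=0\}$, and $\beta$ identifies $\widetilde W\setminus Y$ with $W^\circ=W\setminus E$; see [11] or [1, §2]. In particular $W$ is normal.

The curve $E$ is cut out by quadrics. A quadric containing $E$ but not a given secant line has divisor exactly $Y$ near that line in $\widetilde W$. So $\beta^{-1}(E)=Y$ as schemes. Looking at scheme-theoretic fibres gives:

> **(E)** If $Z\subset\widetilde W$ is a closed subscheme and $Z\cap Y\to E$ is an isomorphism, then $\beta$ embeds $Z$.

On $Y$ we have
$$H=5\langle z\rangle,\qquad\det\mathcal T=5\langle z\rangle+5\langle w\rangle-\langle z-w\rangle,\qquad K_S=-\langle z-w\rangle.$$
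By adjunction, $\mathcal O_Y(Y)=2H-\det\mathcal T-K_S$. Its symbol is $[7z^2-4zw-3w^2;\,0]$.

### Step 2. One Moore matrix

For $\{z,w\}\in S$, the degree 4 divisor $\pi^*(z)+\pi^*(w)$ on $f(E')$ spans a hyperplane $u(z,w)$. For $p\in E$ define a morphism
$$u_p:S\to(\mathbb P^4)^\vee,\qquad u_p(z,w)=u(z+p,w+p).$$
We view $u_p$ as a row of five sections generating a line bundle $\mathcal N_p$ on $S$.

The fifth point of $f(E')$ on $u(z,w)$ is $\kappa-2z-2w$. So the condition that $u(z,w)$ contain $f(\kappa)$ defines on $Y$ the divisor
$$\{z=\tau_3\}+\{w=\tau_3\}+\{z+w=0\}+\{z+w=\tau_3\}.$$
Translating by $(p,p)$, we find that $\mathcal N_p|_Y$ has symbol
$$[3z^2+4zw+3w^2;\ 5p(z+w)].\tag{4}$$
In particular $\mathcal N_p$ has degree 1 on the fibres of the sum map $S\to E$.

By (1), the columns of $M_p(z)$ lie in the span of $f(z+p)$ and $f(z+p+\frac12)$. So $u_p(z,w)$ annihilates $M_p(z)$ and $M_p(w)$. By linearity,
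$$u_p\,M_p(y)=0\quad\text{on }\widetilde W.\tag{5}$$

From now on let $p=\tau_3+\rho$, and put $F=\operatorname{coker}M_p$. The determinant of $M_p(y)$ vanishes on $W$ by (5). Its value at $(1,0,0,0,0)$ is $\pm\prod x_k(p)\ne0$. So it equals $\gamma$ up to a scalar.

Therefore $F$ is a maximal Cohen–Macaulay module of rank one over $R/\gamma$. On $W^\circ$, the surjection $u_p:\widetilde F\to\mathcal N_p$ is an isomorphism, because its source is torsion free of rank one. Since $F$ is Cohen–Macaulay and $E$ has codimension 2 in $W$, the composite
$$F\to\Gamma_*(\widetilde W,\mathcal N_p)\hookrightarrow\Gamma_*(W^\circ,\mathcal N_p)$$
is bijective. Thus these three modules coincide.

### Step 3. Two Moore matrices

For $i=1,2$, let $\Delta_i\subset S$ be the curve of pairs $\{z,z+\tau_i\}$, a bisection of $S\to E$. Let $\Sigma_i\subset\widetilde W$ be its preimage. By (E), $\Sigma_i$ is embedded in $\mathbb P^4$. Its degree is $\deg\mathcal T|_{\Delta_i}=5$.

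On $Y$, the bundle $\mathcal N_p\otimes\det\mathcal T^{-1}$ has symbol $[-(z-w)^2;\,5p(z+w)]$. As $10p\ne0$, (V) shows that it is nontrivial of degree 0 on $\Delta_i$. So on $\Sigma_i$ the bundles $\mathcal N_p(-H)$ and $\mathcal N_p(-2H)$ have no cohomology. That is, $\mathcal N_p|_{\Sigma_i}$ is an Ulrich sheaf.

The section module of an Ulrich sheaf has a linear resolution whose length is the codimension [8, Proposition 2.1]. Here it is
$$0\to5R(-2)\to10R(-1)\to5R\to\Gamma_*(\Sigma_i,\mathcal N_p)\to0.$$

The restriction $F\to\Gamma_*(\Sigma_i,\mathcal N_p)$ is injective in degree 0, because $\mathcal N_p(-\Delta_i)$ has degree $-1$ on the fibres of $S\to E$. So the entries of $u_p$ are the five generators.

On $\Delta_i$ we have $u_p=u_{p+\tau_i}$, since translation by $\tau_i$ fixes the unordered pair $\{z,z+\tau_i\}$. By (5), the ten columns of $(M_p,M_{p+\tau_i})$ are relations, and they are linearly independent. Hence
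$$\Gamma_*(\Sigma_i,\mathcal N_p)=\operatorname{coker}(M_p,M_{p+\tau_i}).$$
In other words, $M_{p+\tau_i}$ maps $5R(-1)$ onto the submodule $J_i\subset F$ of sections vanishing on $\Sigma_i$, with kernel $5R(-2)$.

### Step 4. Three Moore matrices

The module $M'$ is presented by $\alpha=(M_p,M_{p+\tau_1},M_{p+\tau_2})$. As $M_p$ is injective, $\ker\alpha$ is isomorphic to the kernel of $5R(-1)\oplus5R(-1)\to F$. So Step 3 gives an exact sequence
$$0\to10R(-2)\to\ker\alpha\to J\to0,\tag{6}$$
where
$$J=J_1\cap J_2=\Gamma_*\big(\widetilde W,\mathcal N_p(-\Sigma_1-\Sigma_2)\big).$$

Put $D=3H+\mathcal N_p-\Sigma_1-\Sigma_2$, so that the degree 3 part of $J$ is $H^0(D)$. We have $\Sigma_i|_Y=\langle z-w+\tau_i\rangle$ and $5p+\tau_1+\tau_2=-\rho$. Using (4), we obtain the symbols
$$D|_Y:\ [(4z+w)^2;\,-\rho(z+w)],\qquad(D-Y)|_Y:\ [(3z+2w)^2;\,-\rho(z+w)].$$

The second bundle has no cohomology, by (V). Neither has $D-2Y$, which has degree $-1$ on the secant lines. So $D-Y$ has no cohomology, and $H^0(D)=H^0(D|_Y)$. Because $3\rho=0$, the first bundle is $\langle4z+w-\rho\rangle$. Therefore
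$$h^0(D)=1,$$
and the unique $B'\in|D|$ meets $Y$ in the elliptic curve $\{4z+w=\rho\}$. This curve projects isomorphically to the first factor. By (E), $\beta$ embeds $B'$ in $\mathbb P^4$.

### Step 5. The surface is smooth and bielliptic

The fibre of $\widetilde W\to S\to E$ over $t$ is a cubic scroll $\mathbb F_1$. If $r$ is its ruling, then $|H-r|$ contracts the directrix $H-2r$. These contractions exhibit $\widetilde W$ as the blow-up of a $\mathbb P^2$-bundle $P'\to E$ along a section.

On the curve $\{(z,t-z)\}\subset Y$, the system $|H-r|$ cuts out a complete system of degree 3, and $H-2r$ is the point $z=-2t$. So $Y$ embeds in $P'$ as a family of smooth plane cubics. The centre of the blow-up is the curve $\{3z+2w=0\}\subset Y$.

On each scroll, $D$ has class $3H+(1-2-2)r=3(H-r)$. So $D$ is pulled back from $P'$, and $B'$ is the total transform of a divisor $B_0\subset P'$. By Step 4 and Lemma 2, $B_0$ is a smooth minimal bielliptic surface. It meets the centre in the scheme
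$$\{4z+w=\rho,\ 3z+2w=0\},$$
which consists of 25 reduced points. Thus $B'$ is the blow-up of $B_0$ in 25 distinct points.

### Step 6. The Betti numbers

Let $h_J(t)$ be the Hilbert series of $J$. By (6), the Hilbert series of $M'$ is
$$\frac{5-15t+10t^2}{(1-t)^5}+h_J(t)=(5+10t+10t^2+0t^3+\cdots)+h_J(t).$$
The module $J$ is torsion free over $R/\gamma$ and has dimension 1 in degree 3. So it vanishes in lower degrees, and the Hilbert function of $M'$ begins $5,10,10,1$.

By (3), the substitutions
$$(y_k,e_i)\mapsto(y_{k+1},e_{i+1}),\qquad(y_k,e_i)\mapsto(\xi^ky_k,\xi^{2i}e_i)$$
act on $M'$. They act irreducibly on $R_1$, so the annihilator of $M'_2$ in $R_1$ is zero. Equivalently,
$$M'_2\to\operatorname{Hom}(R_1,M'_3)\quad\text{is surjective.}\tag{7}$$
For each $k$ choose $m\in M'_2$ with $y_km=0$ and $y_{k+1}m\ne0$. Then $y_{k+1}m$ spans $M'_3$ and is killed by $y_k$. Hence $M'_4=0$.

Write $b_{i,j}=\dim\operatorname{Tor}_i(M',\mathbb C)_j$. By (6), $\ker\alpha$ has ten generators of degree 2 and one of degree 3. They satisfy no relation in degrees below 8, because $J$ is torsion free over $R/\gamma$. So $b_{2,2}=10$, $b_{2,3}=1$, and $b_{i,j}=0$ for $i\ge3$ and $j\le i+1$.

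By (7), $M'^\vee$ has one generator in degree 0, and no nonzero linear form kills it. By duality, $b_{5,8}=1$ and $b_{i,i+3}=0$ for $i<5$.

Only the numbers $b_{i,i+2}$ remain. They are determined by
$$(5+10t+10t^2+t^3)(1-t)^5=5-15t+10t^2+t^3+20t^4-45t^5+30t^6-5t^7-t^8.$$
This proves B(1).

### Step 7. The ideal of the surface

Let $\mathcal G$ be the sheaf associated with $\ker\alpha$. It is a vector bundle, and its dual has the resolution
$$0\to5\mathcal O\to15\mathcal O(1)\to\mathcal G^\vee\to0.$$

By Step 2, $J$ can be computed on $W^\circ$. So $\widetilde J$ is the reflexive sheaf $\mathcal O_W(B')(-3)$, and
$$\mathcal Ext^1_{\mathbb P^4}(\widetilde J,\mathcal O)=\mathcal Hom_W(\widetilde J,\mathcal O_W(5))=\mathcal I_{B'/W}(8).$$
Dualizing (6) therefore gives
$$0\to\mathcal G^\vee(-8)\to10\mathcal O(-6)\to\mathcal I_{B'/W}\to0.$$
Lift the ten sextics to $\mathbb P^4$ and adjoin $\gamma$. We obtain
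$$0\to\mathcal G^\vee(-8)\to10\mathcal O(-6)\oplus\mathcal O(-5)\to\mathcal I_{B'}\to0.\tag{8}$$
Splicing in the resolution of $\mathcal G^\vee$ gives the resolution in B(3). It remains exact on graded sections, since $H^1_*(\mathcal G^\vee)=0$. It shows that $B'$ has degree 15, lies on no quartic, and lies on no quintic other than $W$.

The component $\mathcal G^\vee(-8)\to\mathcal O(-5)$ in (8) is an element of degree 3 in $\ker\alpha$. If it lay in $10R(-2)$, then $\mathcal I_{B'}\cong\mathcal O(-5)\oplus\mathcal I_{B'/W}$ would have torsion. So we may take it as the generator of degree 3.

Dualizing the resolution of $M'$ gives
$$\mathcal Syz_2(M'^\vee)=\big(10\mathcal O(-6)\oplus\mathcal O(-5)\oplus20\mathcal O(-4)\big)\big/\mathcal G^\vee(-8).$$
Project away from the last summand, use (8), and twist by 3:
$$0\to20\mathcal O(-1)\to\mathcal Syz_2(M'^\vee(3))\to\mathcal I_{B'}(3)\to0.$$
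Lemma 3 completes the proof of Theorem B. ∎

## 4. Proof of Theorem A

We identify $E[3]$ with $E'[3]$ by $\pi$.

### Step 1. The scroll and its trisecant variety

Consider the ruled surface $S^2E'\to E'$, $\{a,b\}\mapsto a+b$. Let $C_0$ be the section of pairs containing $0$, and let $\ell_0$ be the ruling over $0$. Its canonical divisor is $-2C_0+\ell_0$, and $\mathcal O(1)=\mathcal O(C_0+2\ell_0)$ embeds it as a quintic scroll in $\mathbb P^4$; see [4] and [10, V.2].

The map $z\mapsto\{z,z+\frac12\}$ embeds $E$ as a bisection, meeting the rulings in the pairs $z,z+\tau_3$. For any line bundle of degree 1 on the rulings, restriction to $E$ is an isomorphism on sections, because the kernel has degree $-1$ on the rulings. Also
$$\mathcal O(1)|_E=\mathcal O_E\big((o)+2(\tau_1)+2(\tau_2)\big)=\mathcal O_E(5o).$$
So we may identify $S^2E'$ with the scroll $Q\supset E$.

Let $A=E'\times E'$, with coordinates $(a,b)$. The pullback of $\mathcal O_Q(1)$ to $A$ is
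$$\mathcal H=\langle a\rangle+\langle b\rangle+2\langle a+b\rangle.$$
Put $\mathcal E=\operatorname{pr}_{1*}\mathcal H$. Restricting twice to the curve $a+b=0$ filters $\mathcal E$ with quotients $\mathcal O(o),\mathcal O(2o),\mathcal O(2o)$. So $\mathcal E$ is ample, $\det\mathcal E=\mathcal O(5o)$, and $H^0(\mathcal E)=H^0(\mathcal O_Q(1))$.

Each curve $\{a\}\times E'$ embeds in $Q$ as a plane cubic, so $\mathcal E$ is globally generated. Let $g:P=\mathbb P(\mathcal E)\to E'$ be the projection. We get a finite morphism $\nu:P\to\mathbb P^4$, with hyperplane class $H$ and $H^3=5$. On $A\subset P$ it restricts to the double cover $A\to Q$.

The image $V=\nu(P)$ contains $E$, so it is not a hyperplane. Hence $V$ is a quintic and $\nu$ is its normalization. It is singular along $Q$, so it contains every trisecant of $Q$. It is also swept out by the planes of cubics on $Q$. Thus $V=\operatorname{Trisec}Q$.

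The class $K_P+A$ comes from $E'$ and is trivial on $A$, so $A\sim-K_P$. As $\omega_V$ is trivial, the conductor divisor of $\nu$ is also anticanonical. It contains $A$, so it equals $A$. Consequently
$$\nu_*\mathcal O_P(-A)\subset\mathcal O_V,\qquad\nu_*\mathcal O_P/\mathcal O_V=\nu_*\mathcal O_A/\mathcal O_Q\cong\omega_Q.\tag{9}$$
The last map sends a function $\phi$ to the trace of $\phi\,da\wedge db$.

### Step 2. The surface

Since $3\rho=0$, the bundle $3\mathcal H-\langle2a+3b+\rho\rangle$ has symbol $[5a^2;\,\rho a]$. It is therefore the pullback of a line bundle $\mathcal M$ of degree 5 on $E'$, with $\mathcal M\ne\mathcal O(5o)$.

Put $D=3H-g^*\mathcal M$. Then $D-A$ is the pullback of a nontrivial bundle of degree 0, so it has no cohomology. Hence $H^0(D)=H^0(D|_A)=\mathbb C$. The unique $B\in|D|$ satisfies
$$B\cap A=C_\rho:=\{2a+3b+\rho=0\}.$$
By Lemma 2, $B$ is a smooth minimal bielliptic surface. Its degree is $H^2D=10$.

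The map $a+b:C_\rho\to E'$ is an isomorphism, so $C_\rho$ embeds in $Q$. Thus $\mathcal O_V$ surjects onto $\nu_*\mathcal O_{C_\rho}$. By (9), its image in $\nu_*\mathcal O_B$ also contains the ideal of $C_\rho$. So $\nu$ embeds $B$ in $\mathbb P^4$. Different $\rho$ give different divisors on $P$, and hence different surfaces on $V$.

Suppose that a quintic other than $V$ contains $B$. Its pullback to $P$ cannot vanish on $A$, since $A+B$ has degree 6 on the fibres. So it cuts out on $A$ a divisor that is symmetric in $a,b$ and contains $C_\rho$. Remove $C_\rho$ and its mirror image. What remains is an effective divisor with symbol
$$[2(a-b)^2;\ \rho(a+b)],$$
contradicting (V). So $V$ is the only quintic containing $B$, and no quartic contains $B$.

Put $N_k=H^1(\mathcal I_B(k+2))$. Riemann–Roch and Kodaira vanishing give $h^0(\mathcal O_B(k))=5k^2$ for $k>0$. Therefore
$$N_k=0\ \text{ for }k<0,\qquad\dim(N_0,N_1,N_2,N_3)=(5,10,10,0).\tag{10}$$

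### Step 3. The fifteen relations

By (9) and the surjectivity of $\mathcal O_V\to\mathcal O_B$, there is an exact sequence
$$0\to\mathcal I_{B/V}\to\nu_*\mathcal O_P(-B)\to\omega_Q\to0.$$
The bundle $2H-B$ has no cohomology, and $3H-B=g^*\mathcal M$. Hence, compatibly with multiplication by $R_1$,
$$N_0=H^0(\omega_Q(2)),\qquad N_1=H^0(\omega_Q(3))/H^0(g^*\mathcal M).$$
Since $\omega_Q(2)=\mathcal O_Q(5\ell_0)$, the functions $v_i=f_{2i}(a+b+\kappa)$ form a basis of $N_0$.

**Claim.** *The columns of $M_{\tau_1}$, $M_{\tau_2}$ and $M_{\tau_3+\rho}$ are relations among the $v_i$ in $N_1$.*

*Proof.* The bundle $\omega_Q(3)$ has degree 1 on the rulings, so we may check this after restricting to $E$. There $v_i(z)=f_{2i}(2z+\eta/2)$.

Sections of $\mathcal L=\omega_Q(3)|_E$ are entire functions with the same multipliers as the products $v_ix_k$. The multiplier for the period $\frac12$ is $-1$. So the trace of a section $\Psi$ of $\pi^*\mathcal L$ is $\Psi(z)-\Psi(z+\frac12)$.

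The preimage of $E$ in $A$ is the curve $\{(z,z+\frac12)\}\cong E'$. It is a section of $g$, and it meets $B$ in
$$Z=\{z\in E':5z+\rho=\tfrac12\}.$$
By the description of the last map in (9), the image of $H^0(g^*\mathcal M)$ in $H^0(\mathcal L)$ consists of the traces of all sections of $\pi^*\mathcal L$ that vanish on $Z$.

For a parameter $p$ define
$$\Psi_j(z)=\sum_iv_i(z)\,f_i(z+p)\,f_j(z-p+\tfrac12).$$
This is a section of $\pi^*\mathcal L$. Indeed, $f_i(z+p)f_j(z-p+\frac12)$ and $x_k(z)$ both have period 1, and both are multiplied by $-e(-5\eta-10z)$ under $z\mapsto z+\eta$.

By (1), the $j$-th entry of the row $v\,M_p(z)$ is $-\frac12\operatorname{Tr}\Psi_j$. By (2),
$$\Psi_j(z)=\theta(2p-\tfrac\eta2)\;\theta(5z+p+\eta)\;f_j(z-p+\tfrac12).$$
The first factor vanishes for $p=\frac14$ and $p=\frac14+\frac\eta2$, that is, for $\tau_1$ and $\tau_2$. For $p=\frac\eta2+\rho$, the second factor vanishes on $Z$. ∎

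### Step 4. The monad

By Beilinson's theorem [7, §6], a coherent sheaf $\mathcal S$ on $\mathbb P^4$ is the only cohomology of a complex whose term in degree $k$ is
$$\bigoplus_jH^{j+k}(\mathcal S(-j))\otimes\Omega^j(j).$$
The components between groups of the same cohomological degree are induced by multiplication.

Apply this to $\mathcal I_B(3)$. By Step 2 and Kodaira vanishing, the only contributing groups are $N_0$, $N_1$, $H^2(\mathcal I_B)=\mathbb C$ and $H^3(\mathcal I_B(-1))=\mathbb C^5$. So $\mathcal I_B(3)$ is the middle cohomology of a monad
$$0\to\mathcal F\to N_0\otimes\Omega^1(1)\xrightarrow{\ \mu\ }N_1\otimes\mathcal O\to0,\qquad\mathcal F=5\mathcal O(-1)\oplus\Omega^3(3).$$
Here $\mu$ is the restriction of the multiplication map $N_0\otimes R_1\otimes\mathcal O\to N_1\otimes\mathcal O$.

As $\mu$ is surjective, the kernel $U$ of $N_0\otimes R_1\to N_1$ has dimension 15. By the Claim, $U$ is spanned by the columns of $\alpha=(M_{\tau_1},M_{\tau_2},M_{\tau_3+\rho})$.

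Inside $N_0\otimes R_1\otimes\mathcal O$, the subbundles $U\otimes\mathcal O$ and $N_0\otimes\Omega^1(1)$ together span everything, and their intersection is $\ker\mu$. By the Euler sequence, $\alpha:15\mathcal O\to5\mathcal O(1)$ is therefore surjective with kernel $\ker\mu$. So $M$ has finite length, $\ker\mu=\mathcal Syz_1(M(1))$, and
$$0\to\mathcal F\to\mathcal Syz_1(M(1))\to\mathcal I_B(3)\to0$$
is exact.

Since $H^1_*(\mathcal F)=H^2_*(\mathcal F)=0$, we get $M\cong\bigoplus N_k$. As $M$ is generated in degree 0, (10) gives its whole Hilbert function. Finally, $\mathcal F(1)=5\mathcal O\oplus T_{\mathbb P^4}(-1)$ is globally generated, so Lemma 3 proves A(1).

### Step 5. The equation of the quintic

By (1), the column space of $M_o(z)$ is spanned by $f(z)$ and $f(z+\frac12)$. The isogeny dual to $\pi$ is $z\mapsto2z$, with kernel $\langle\tau_3\rangle$. So $E(\tau_3)=f(E')$.

Let $q=f(s)$ lie on no Horrocks–Mumford line. Then $\det L_q(1,0,0,0,0)=\pm\prod q_k\ne0$. It remains to show that $\det L_q$ vanishes on $V$.

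Let $h$ and $\vartheta$ be the functions $f$ and $\theta$ with $\eta$ replaced by $\eta/2$. Substituting the sum and difference of the summation indices, as in Lemma 1, gives
$$2M_q(f(t))=h(w)h(w')^t+h(w+\tfrac12)h(w'+\tfrac12)^t,\qquad w=\tfrac{t+s}2,\quad w'=\tfrac{t-s}2.$$
Reindexing shows that $c^tL_q(y)=y^tM_q(c)$ for all vectors $c$ and $y$. Taking $c=f(t)$, we see that $\det L_q$ vanishes on every plane
$$\Pi_w=\{y:\ y^th(w)=y^th(w+\tfrac12)=0\}.$$

Up to scalars, $x(z-\frac14)$ and $x(z-\frac14+\frac\eta2)$ are the parts of the series $(h_{2k}(z))_k$ with odd and even summation index. So the ruling of $Q$ through these points is spanned by the vectors $(h_{2k}(z+\epsilon))_k$ for $\epsilon\in\{0,\frac12\}$. By (2),
$$\sum_kh_{2k}(z+\epsilon)\,h_k(w+\delta)=\vartheta(2z+w+\delta)\,\vartheta(2w-z-\epsilon)\qquad(\epsilon,\delta\in\{0,\tfrac12\}).$$
This $2\times2$ matrix has rank at most 1, so $\Pi_w$ meets every ruling of $Q$.

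Thus $\Pi_w\cap Q$ contains an irrational plane curve, which has degree at least 3. So $\Pi_w\subset\operatorname{Trisec}Q=V$. These infinitely many planes are dense in $V$. This proves A(2).

### Step 6. The converse

Let $X\subset\mathbb P^4$ be a smooth minimal bielliptic surface. By Serrano's theorem ([12]; see also the introduction of [1]), $X$ has degree 10 and the fibres of its Albanese map $X\to T$ are plane cubics. The direct image $\mathcal E_X$ of $\mathcal O_X(1)$ on $T$ has rank 3 and degree $\chi(\mathcal O_X(1))=5$.

Write $X=(\widetilde T\times\Gamma)/G$ with $T=\widetilde T/G$. Since $b_2(X)=2$, the pullback of $\mathcal O_X(1)$ to $\widetilde T\times\Gamma$ is numerically a combination of the two fibre classes. It is therefore an exterior tensor product. So $\mathcal E_X$ pulls back to a sum of three copies of one line bundle. Hence $\mathcal E_X$ is semistable, and stable because $\gcd(3,5)=1$. Applied to $B$, the same argument shows that $\mathcal E$ is stable.

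Choose the origin of $T$ so that $\det\mathcal E_X=\mathcal O(5o)$, and choose $\eta$ with $E'\cong T$. A stable bundle on an elliptic curve is determined by its rank and determinant [4]. So $\mathcal E_X\cong\mathcal E$. Thus $X$ is a divisor in $P$, embedded by $\nu$ up to coordinates. Its class is $3H-g^*\mathcal M_X$ with $\deg\mathcal M_X=5$.

The effective divisor $X\cap A$ is numerically equivalent to $\langle2a+3b\rangle$, so it is a curve $\{2a+3b+c=0\}$. Hence $g^*\mathcal M_X|_A$ has symbol $[5a^2;\,-2ca-3cb]$. This bundle is trivial on the fibres of $a$, so $3c=0$ by (V).

If $c=0$, then $X\sim-K_P$ and $K_X=0$, which is impossible for a bielliptic surface. So $c$ has order 3, and $X$ is the surface of Step 2 for $\rho=c$. This completes the proof of Theorem A. ∎
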